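# Multi-Higgs doublet models: optimal Landau-pole bounds on the Higgs-fermion couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a model with $N$ Higgs doublets, the Yukawa couplings of the 125 GeV scalar approach their Standard Model form as its coupling $\kappa_V$ to weak bosons approaches one. Bento, Haber, Romão and Silva bounded each deviation by $4\pi\sqrt{N-1}\,c$, where $c^2=1-\kappa_V^2$. We determine what follows if the gauge and Yukawa couplings have no one-loop Landau pole below a scale $\Lambda$. For any $N$ and any flavor structure, we prove that no doublet can have a Yukawa matrix that would reach a Landau pole if it were the only Yukawa matrix of the theory. The allowed matrices are given in closed form. For every $N$, the coefficient $4\pi\sqrt{N-1}$ is replaced by at most $2.9$ for $\Lambda=10$ TeV and at most $1.5$ at the Planck scale. When only the top mass is retained, our bounds are optimal for 24 of the 27 Higgs-fermion couplings, and within about 3% of optimal for the other three.

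## 1 Introduction

The scalar found at the LHC [1] couples to $W$ and $Z$ pairs with nearly the strength predicted by the Standard Model (SM). How much room does this leave for its couplings to fermions? Does the room grow with the number of scalar doublets?

Bento, Haber, Romão and Silva [2] addressed these questions in the general $N$ Higgs doublet model (NHDM). They combined a sum rule with the requirement that no Yukawa coupling exceed $4\pi$. In the notation of section 2, their result is
$$
|(Y_f^h)_{nm}-\kappa_V\,y_n\delta_{nm}|\le 4\pi\sqrt{N-1}\;c . \tag{1.1}
$$
This bound degrades with $N$ and does not correlate different flavors. Tree-level unitarity offers a sharper criterion, giving $y^2\le 8\pi/3$ for a single quark coupling [4].

A stronger notion of perturbativity asks that the couplings remain finite up to a scale $\Lambda$ [5]. For the SM top quark, the limiting value is the infrared quasi-fixed point [6]. This analysis has been extended to several heavy families and to two doublets [7]. Analytic solutions and pole-free domains are known for restricted sets of couplings [8, 9], and the general two-doublet model has been studied numerically [10]. The work closest to ours is by El Hedri, Fox and Wacker [11]. They bounded the Higgs-top coupling in terms of $\kappa_V$ for any $N$, keeping only the top couplings in the evolution.

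The general NHDM has $27N$ complex Yukawa couplings, and omitting some of them is not a conservative approximation. The vertex correction from charged scalar exchange has no definite sign, and additional doublets can postpone a Landau pole. We show that the bounds from the simplest models nevertheless hold in all NHDMs, and we extend them to complete flavor matrices. To our knowledge, this has not been established before.

Section 2 sets out the model and its evolution equations. Section 3 states and derives the bounds on the Yukawa matrices. In section 4 we apply them to the observed Higgs boson and show when they are attained. Section 5 contains our conclusions, and two appendices supply the auxiliary estimates.

## 2 The $N$ Higgs doublet model and its running couplings

We take $N\ge2$ doublets and three generations, with
$$
-\mathcal L_Y=\sum_{k=1}^N\left(\bar Q_L\Gamma_k\Phi_k d_R+\bar Q_L\Delta_k\tilde\Phi_k u_R+\bar L_L\Pi_k\Phi_k e_R\right)+\text{h.c.} \tag{2.1}
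$$
The doublet pointing along a unit vector $w\in\mathbb C^N$ has the Yukawa matrices
$$
\Gamma(w)=\sum_k w_k\Gamma_k,\qquad \Delta(w)=\sum_k w_k^*\Delta_k,\qquad \Pi(w)=\sum_k w_k\Pi_k .
$$

In the charged Higgs basis [2, 3], only $\Phi_1$ has a vacuum expectation value. The neutral fields are $\varphi_a^0=\sum_\beta B_{a\beta}S^0_\beta$, where the $S^0_\beta$ are mass eigenstates. The $N\times2N$ matrix $B$ obeys $BB^\dagger=2$ and $\mathrm{Re}\,B^\dagger B=1$. We identify $h=S_2^0$ with the observed scalar and fix its sign so that $B_{12}=\kappa_V\ge0$.

For $f=u,d,e$, we write the neutral couplings in the fermion mass basis as $-\mathcal L=S^0_\beta\bar f_LY_f^\beta f_R/\sqrt2+\text{h.c.}$ Then
$$
Y_f^h=\kappa_V\,\mathrm{diag}(y_n)+c\,\rho_f,\qquad y_n=\sqrt2\,m_n/v,\qquad c=\sqrt{1-\kappa_V^2}. \tag{2.2}
$$
Here $\rho_f$ is the Yukawa matrix of the doublet along the unit vector $\hat w=(0,B_{22},\dots,B_{N2})/c$.

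Let all doublets be active above a scale $\mu_0$. Set $t=\ln(\mu/\mu_0)/16\pi^2$ and $T=t(\Lambda)$. The one-loop equations are [12]
$$
\begin{aligned}
\dot\Delta_k&=-G_u\Delta_k+\sum_l\Big[K_{kl}^*\Delta_l+\Delta_k\Delta_l^\dagger\Delta_l+\tfrac12(\Delta_l\Delta_l^\dagger+\Gamma_l\Gamma_l^\dagger)\Delta_k-2\Gamma_l\Gamma_k^\dagger\Delta_l\Big],\\
\dot\Gamma_k&=-G_d\Gamma_k+\sum_l\Big[K_{kl}\Gamma_l+\Gamma_k\Gamma_l^\dagger\Gamma_l+\tfrac12(\Delta_l\Delta_l^\dagger+\Gamma_l\Gamma_l^\dagger)\Gamma_k-2\Delta_l\Delta_k^\dagger\Gamma_l\Big],\\
\dot\Pi_k&=-G_e\Pi_k+\sum_l\Big[K_{kl}\Pi_l+\Pi_k\Pi_l^\dagger\Pi_l+\tfrac12\Pi_l\Pi_l^\dagger\Pi_k\Big],
\end{aligned} \tag{2.3}
$$
where $K_{kl}=3\,\mathrm{tr}(\Gamma_k\Gamma_l^\dagger+\Delta_k^\dagger\Delta_l)+\mathrm{tr}(\Pi_k\Pi_l^\dagger)$ and
$$
G_u=8g_s^2+\tfrac94g^2+\tfrac{17}{12}g'^2,\qquad G_d=G_u-g'^2,\qquad G_e=\tfrac94g^2+\tfrac{15}4g'^2 .
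$$
The gauge couplings obey $\dot g_s=-7g_s^3$, $\dot g=\frac{N-20}{6}g^3$ and $\dot g'=b_Yg'^3$, with $b_Y=\frac{40+N}{6}$.

We assume throughout that the gauge couplings are finite on $[0,T]$. We call a model *pole-free* if its Yukawa couplings are finite there too. The scalar potential does not enter these equations, and we impose no condition on it.

The terms with coefficient $-2$ in eq. (2.3) are the vertex corrections. To see their effect, set $g'=0$ and let $E_{nm}$ denote the elementary matrices. A single doublet with $\Delta_1=xE_{11}$ and $\Gamma_1=xE_{22}$ runs as $\dot x=\frac{15}2x^3-G_ux$. Adding a doublet with $\Delta_2=xE_{21}$ and $\Gamma_2=xE_{12}$ gives $\dot x=7x^3-G_ux$. The extra doublet has moved the pole to a higher scale.

## 3 Bounds on the Yukawa matrices

### 3.1 The inequalities

Let $C_u=C_d=9$ and $C_e=5$, and define
$$
\frac1{z_f(t)}=C_f\int_t^T dt'\,\exp\Big(-2\int_t^{t'}G_f\Big). \tag{3.1}
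$$
This function solves $\dot z_f=z_f(C_fz_f-2G_f)$ and diverges at $T$. Thus $\sqrt{z_u(0)}$ is the usual quasi-fixed point of a single quark coupling. In appendix B we show that
$$
z_d\le z_u\le\tfrac87\,z_d . \tag{3.2}
$$

Next, let $Y$ be a matrix of rank at most three, with squared singular values $\sigma_1\ge\sigma_2\ge\sigma_3$. For $p>0$, define
$$
\frac1{\mathcal F_p(Y)}=(p+1)\int_0^{1/\sigma_1}d\xi\,\prod_{i=1}^3(1-\xi\sigma_i)^p , \tag{3.3}
$$
with $\mathcal F_p(0)=0$. For a matrix of rank one, $\mathcal F_p=\sigma_1$. For $p=2$ the integral is elementary:
$$
\frac{\sigma_1}{\mathcal F_2}=1-\frac X2+\frac{X^2+2Z-XZ}{10}+\frac{Z^2}{35},\qquad X=\frac{\sigma_2+\sigma_3}{\sigma_1},\quad Z=\frac{\sigma_2\sigma_3}{\sigma_1^2}.
$$

Our main result is the following. **In every pole-free NHDM, for every unit vector $w$ and every $t<T$,**
$$
\boxed{\;\mathcal F_2\big(\Delta(w)\big)<z_u,\qquad \mathcal F_2\big(\Gamma(w)\big)<z_d,\qquad \mathcal F_{2/3}\big(\Pi(w)\big)<z_e .\;} \tag{3.4}
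$$

The matrix $\Delta(w)$ is a slice of the three-index array $(\Delta_k)_{nm}$, which we call a doublet slice. There are two other kinds. For unit vectors $q,r\in\mathbb C^3$, the row slice $\Delta^L(q)$ has the rows $q^\dagger\Delta_k$, and the column slice $\Delta^R(r)$ has the columns $\Delta_kr$. In every pole-free NHDM these satisfy
$$
\mathcal F_{1/8}\big(\Delta^L(q)\big)<z_u,\qquad \mathcal F_{2/7}\big(\Delta^R(r)\big)<z_u . \tag{3.5}
$$

Each of the five inequalities has a converse. **If all Yukawa couplings outside one slice vanish, the corresponding inequality at $t=0$ is sufficient for the model to be pole-free.**

### 3.2 Growth of the largest slice

The derivation follows the slice on which $\mathcal F_p$ is largest, in the manner of the tensor maximum principle used for geometric flows [13]. We need the following properties of $\mathcal F\equiv\mathcal F_p$ and $\omega_i=\partial\mathcal F/\partial\sigma_i$, which are proved in appendix A:
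$$
\omega_1\ge\omega_2\ge\omega_3>0,\qquad \sum_i\omega_i\le\frac{3p+1}{p+1}, \tag{3.6}
$$
$$
\sum_i\omega_i\sigma_i=\mathcal F,\qquad \sum_i\omega_i\sigma_i\Big(p\sum_j\sigma_j+\sigma_i\Big)=(p+1)\mathcal F^2, \tag{3.7}
$$
$$
\mathcal F\ge\sigma_1,\qquad \mathcal F\ge\frac{3p+1}{3(p+1)}\sum_i\sigma_i . \tag{3.8}
$$

Fix a value of $t$ and one kind of slice of $\Delta$. Let $F>0$ be the maximum of $\mathcal F$ over slices of that kind. For $N=2$ we append a vanishing Yukawa matrix, without changing the $G_f$.

Eq. (2.3) is covariant under constant unitary changes of basis. We may therefore take the maximizing vector to be the first basis vector, and make the slice diagonal. Its diagonal entries are $s_i=\sqrt{\sigma_i}=(\Delta_k)_{nm}$, where
$$
(k,n,m)=(1,i,i),\qquad (i,1,i),\qquad (i,i,1)
$$
for doublet, row and column slices, respectively. With the maximizing vector held fixed,
$$
\tfrac12\dot{\mathcal F}=\sum_i\omega_is_i\,\mathrm{Re}\,(\dot\Delta_k)_{nm}.
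$$

Tilting the vector towards any other basis vector, with any phase, cannot increase $\mathcal F$. Hence $\sum_i\omega_is_i(\Delta_k)_{nm}$ vanishes when the fixed index 1 is replaced by any other value.

Apart from the gauge and vertex terms, eq. (2.3) consists of Hermitian matrices acting on each of the three indices. Their off-diagonal elements drop out of $\dot{\mathcal F}$. For two of the indices this happens because the slice is diagonal, and for the third it follows from the stationarity condition. We obtain
$$
\begin{aligned}
\tfrac12\dot{\mathcal F}={}&\sum_i\omega_i\sigma_i\Big[-G_u+K_{kk}+\sum_l(\Delta_l^\dagger\Delta_l)_{mm}+\tfrac12\sum_l(\Delta_l\Delta_l^\dagger+\Gamma_l\Gamma_l^\dagger)_{nn}\Big]\\
&-2\sum_i\omega_is_i\,\mathrm{Re}\sum_l(\Gamma_l\Gamma_k^\dagger\Delta_l)_{nm}.
\end{aligned} \tag{3.9}
$$

The entries of the slice itself contribute $\frac12[\nu\sum_j\sigma_j+(9-\nu)\sigma_i]$ to the square bracket, with $\nu=6,1,2$ in the three cases. Our choices $p=2,\frac18,\frac27$ are precisely $p=\nu/(9-\nu)$. Eq. (3.7) then gives
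$$
\dot{\mathcal F}=F(9F-2G_u)+2\mathcal R . \tag{3.10}
$$
The remainder $\mathcal R$ contains the vertex term and non-negative terms from the couplings outside the slice.

To estimate the vertex term, note that $q^\dagger\Delta(w)r$ is a matrix element, between unit vectors, of a slice of each kind. By eq. (3.8), its squared modulus is at most $F$. Maximizing over $w$ gives $\sum_l|q^\dagger\Delta_lr|^2\le F$, and so
$$
\sum_l(\Delta_lr)(\Delta_lr)^\dagger\le F\,\mathbb 1,\qquad \sum_l(\Gamma_l^\dagger q)(\Gamma_l^\dagger q)^\dagger\le F_d\,\mathbb 1 . \tag{3.11}
$$
The second inequality follows in the same way, with $F_d=\max_w\mathcal F_2(\Gamma(w))$.

### 3.3 Control of the vertex term

We write $\hat e_i$ for the basis vectors in family space, and $\gamma_k^2=\mathrm{tr}\,\Gamma_k^\dagger\Gamma_k$.

**Doublet slices of quarks.** Here we write $F=F_u$. For each $i$, let $a_l=\Delta_l\hat e_i$ and $b_l=\Gamma_l^\dagger\hat e_i$, so that $a_1=s_i\hat e_i$. Discarding some non-negative terms in eq. (3.9), we have $\mathcal R\ge\sum_i\omega_iR_i$, with
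$$
R_i=3\sigma_i\gamma_1^2-\tfrac32\sigma_i|b_1|^2+\sum_{l\ge2}\Big[\sigma_i|a_l|^2+\tfrac12\sigma_i|b_l|^2-2s_i\,|b_l^\dagger\Gamma_1^\dagger a_l|\Big].
$$
We split the last term into two equal halves and bound them differently:
$$
s_i|b_l^\dagger\Gamma_1^\dagger a_l|\le\tfrac12\sigma_i|b_l|^2+\tfrac12|\Gamma_1^\dagger a_l|^2,\qquad
s_i|b_l^\dagger\Gamma_1^\dagger a_l|\le\sigma_i|a_l|^2+\tfrac14|\Gamma_1b_l|^2 .
$$
Eq. (3.11) implies
$$
\sum_{l\ge2}|\Gamma_1^\dagger a_l|^2\le F_u\gamma_1^2-\sigma_i|b_1|^2,\qquad \sum_{l\ge2}|\Gamma_1b_l|^2\le F_d\gamma_1^2 .
$$
Since $|b_1|^2\le\gamma_1^2$, it follows that
$$
R_i\ge\gamma_1^2\left(2\sigma_i-\tfrac12F_u-\tfrac14F_d\right).
$$
An individual $R_i$ can be negative. However, $\sum_i\omega_i\sigma_i=F_u$ and $\sum_i\omega_i\le\frac73$, so the weighted sum obeys
$$
\mathcal R\ge\frac{\gamma_1^2}{12}\,(10F_u-7F_d). \tag{3.12}
$$
The first two lines of eq. (2.3) have the same form. Eqs. (3.10) and (3.12) therefore also hold with $u\leftrightarrow d$ and $\Delta\leftrightarrow\Gamma$.

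**Doublet slices of leptons.** The slice contributes $\frac12[2\sum_j\sigma_j+3\sigma_i]$ to the bracket, which corresponds to $p=\frac23$. There is no vertex term. Hence $\dot{\mathcal F}=F(5F-2G_e)+2\mathcal R$ with $\mathcal R\ge0$.

**Row slices.** Let $\lambda^2=\sum_l|\Gamma_l^\dagger\hat e_1|^2$. The Cauchy-Schwarz inequality and eq. (3.11) give $|\sum_l(\Gamma_l\Gamma_i^\dagger\Delta_l)_{1i}|\le\lambda\gamma_i\sqrt F$. Completing the square in $s_i\gamma_i$,
$$
\mathcal R\ge\sum_i\omega_i\Big[3\sigma_i\gamma_i^2+\tfrac12\sigma_i\lambda^2-2s_i\lambda\gamma_i\sqrt F\Big]\ge\lambda^2F\Big(\tfrac12-\tfrac13\sum_i\omega_i\Big).
$$
This is non-negative, because $\sum_i\omega_i\le\frac{11}9$ for $p=\frac18$.

**Column slices.** Let $h_{ij}$ be the norm of row $i$ of $\Gamma_j$. Since $\Delta_j\hat e_1=s_j\hat e_j$ for $j\le3$, and vanishes otherwise,
$$
\mathcal R\ge\sum_{i,j=1}^3\omega_i\Big[\sigma_i\big(3h_{ji}^2+\tfrac12h_{ij}^2\big)-2s_is_jh_{ij}h_{ji}\Big].
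$$
The terms with $i=j$ are non-negative. For $i<j$, put $A_i=\omega_i\sigma_i$. The terms $(i,j)$ and $(j,i)$ combine into
$$
(3A_i+\tfrac12A_j)h_{ji}^2+(3A_j+\tfrac12A_i)h_{ij}^2-2(\omega_i+\omega_j)s_is_jh_{ij}h_{ji}.
$$
Using $\sigma_i\ge\sigma_j$ and $\omega_i\ge\omega_j$, we find
$$
(\omega_i+\omega_j)^2\sigma_i\sigma_j\le A_i^2+3A_iA_j\le(3A_i+\tfrac12A_j)(3A_j+\tfrac12A_i).
$$
The quadratic form is therefore non-negative, and $\mathcal R\ge0$.

### 3.4 Integration

Consider a pole-free model and define
$$
\Theta(t)=\max(F_u/z_u,\;F_d/z_d).
$$
This function is continuous on $[0,T]$ and vanishes at $T$. Suppose that its maximum, reached at $t_1<T$, exceeds one.

If $\Theta(t_1)=F_u/z_u$, eq. (3.2) gives $F_d\le F_u$. If $\Theta(t_1)=F_d/z_d$, it gives $F_u\le\frac87F_d$. In either case, eq. (3.12) shows that $\mathcal R\ge0$ for the slice that attains $\Theta(t_1)$. For that slice,
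$$
\frac d{dt}\ln\frac{\mathcal F}{z_f}\ge C_f(F-z_f)>0\qquad\text{at } t=t_1 .
$$
Then $\Theta$ exceeds $\Theta(t_1)$ just after $t_1$, which is a contradiction. Hence $\Theta\le1$. For lepton, row and column slices, the same argument applies with $\Theta=F/z_f$.

A solution that is finite at $T$ extends slightly beyond $T$, and $z_f$ decreases strictly when $T$ increases. The inequalities are therefore strict. This proves eqs. (3.4) and (3.5).

For the converse, suppose that only one slice is nonzero. Eq. (2.3) preserves this property, and $\mathcal R=0$. Then $\mathcal F$ obeys the same equation as $z_f$, so it is finite on $[0,T]$ if $\mathcal F(0)<z_f(0)$. By eq. (3.8), all the couplings are finite as well.

One may prefer to keep the couplings small at all scales, by requiring $F(T)\le z_\Lambda$ for some finite $z_\Lambda$. In that case, add $z_\Lambda^{-1}\exp(-2\int_t^TG_f)$ to the right-hand side of eq. (3.1). The argument again gives $F\le z_f$, provided $z_u\le\frac{10}7z_d$. This condition holds whenever $g'^2(\Lambda)\le12\,g'^2(\mu_0)$, as shown in appendix B.

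## 4 The constraint on the observed Higgs boson

From now on all couplings, and the $z_f$, are evaluated at $\mu_0$. Let
$$
\delta Y_f=Y_f^h-\kappa_V\,\mathrm{diag}(y_n)=c\,\rho_f .
$$

### 4.1 Bounds

Setting $w=\hat w$ in eq. (3.4), we obtain
$$
\mathcal F_2(\delta Y_u)\le c^2z_u,\qquad \mathcal F_2(\delta Y_d)\le c^2z_d,\qquad \mathcal F_{2/3}(\delta Y_e)\le c^2z_e . \tag{4.1}
$$
These inequalities constrain all nine entries of each matrix together. For example, eq. (3.8) gives
$$
\sum_{n,m}|(\delta Y_{u,d})_{nm}|^2\le\tfrac97c^2z_{u,d},\qquad \sum_{n,m}|(\delta Y_e)_{nm}|^2\le\tfrac53c^2z_e .
$$

For a single entry, maximizing over $w$ gives $\sum_a|(\Gamma_a)_{nm}|^2<z_d$, and likewise for $\Delta$ and $\Pi$. Using $BB^\dagger=2$, this becomes a bound on the total coupling to all neutral scalars,
$$
\sum_{\beta=1}^{2N}|(Y_f^\beta)_{nm}|^2<2z_f .
$$
The doublet $a=1$ accounts for $y_n^2\delta_{nm}$ of the sum over $a$. The Cauchy-Schwarz inequality then yields the replacement for eq. (1.1):
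$$
\boxed{\;|(\delta Y_f)_{nm}|\le c\,\sqrt{z_f-y_n^2\delta_{nm}}\;} \tag{4.2}
$$

For the complex top coupling modifier $\kappa_t=(Y_u^h)_{33}/y_t$, this reads
$$
|\kappa_t-\kappa_V|\le\eta_t\,c,\qquad \eta_t=\sqrt{z_u/y_t^2-1}.
$$
This has the form found in ref. [11] for models with only top couplings. We have shown that no choice of the other Yukawa couplings can relax it.

Eq. (3.5) improves on eq. (4.2) for the flavor-changing couplings of the top. Take $q=r=\hat e_3$ and keep only the doublets $\Phi_1$ and $\hat w$. This restriction can only lower the singular values, so
$$
\mathcal F_{1/8}\begin{pmatrix}0&0&y_t\\ \rho_{tu}&\rho_{tc}&\rho_{tt}\end{pmatrix}<z_u,\qquad
\mathcal F_{2/7}\begin{pmatrix}0&0&y_t\\ \rho_{ut}&\rho_{ct}&\rho_{tt}\end{pmatrix}<z_u . \tag{4.3}
$$

Table 1 lists the coefficients for $\mu_0=173$ GeV. The inputs are $g_s=1.167$, $g=0.648$, $g'=0.358$ and $y_t=0.937$ [14].

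| $\Lambda$ (GeV) | $\sqrt{z_u}$ | $\sqrt{z_d}$ | $\sqrt{z_e}$ | $\eta_t$ | $\sqrt{z_{u,d}}$, any $N$ | $\sqrt{z_e}$, any $N$ | $\eta_t$, any $N$ |
|---|---|---|---|---|---|---|---|
| $10^4$ | 2.37 | 2.37 | 2.84 | 2.32 | $<2.41$ | $<2.90$ | $<2.37$ |
| $10^{10}$ | 1.48 | 1.47 | 1.43 | 1.22 | $<1.59$ | $<1.53$ | $<1.37$ |
| $10^{19}$ | 1.27 | 1.26 | 1.06 | 0.92 | $<1.47$ | $<1.18$ | $<1.20$ |

**Table 1.** The first four coefficients are for $N=2$, from eq. (3.1) with Simpson's rule. The last three follow from the closed forms in eq. (B.1).

For $N=2$ and $\Lambda=10^{19}$ GeV, eq. (4.3) gives $|\rho_{tc}|\lesssim1.25$ and $|\rho_{ct}|\lesssim1.22$. With $\kappa_V=0.99$ we find $|\kappa_t-\kappa_V|\lesssim0.13$, where eq. (1.1) allows $1.9$. Already at $\Lambda=10$ TeV, the quark bound is stronger than the unitarity limit $\sqrt{8\pi/3}\simeq2.89$.

### 4.2 Optimality

We now neglect quark mixing and all fermion masses except that of the top. Thus $\Delta_1=y_tE_{33}$ and $\Gamma_1=\Pi_1=0$, and we assume $y_t^2<\frac9{10}z_d$, as is true throughout table 1. For any $N\ge2$, choose the scalar potential so that $h$ has the desired $\kappa_V$ and $\hat w$ points along $\Phi_2$. Give $\Phi_2$ a single nonzero Yukawa matrix $\rho_f$, and give the other doublets none.

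The model is pole-free in each of the following cases:

1. $\rho_e$ is any matrix with $\mathcal F_{2/3}(\rho_e)<z_e$.
2. $\rho_d$ has a vanishing third row, or $\rho_u$ has a vanishing third row and column, and $\mathcal F_2(\rho_f)<z_f$.
3. $\rho_u$ is confined to the third row, or to the third column, and obeys the corresponding inequality in eq. (4.3).
4. $\rho_d$ is any matrix with $\mathcal F_2(\rho_d)<z_d-y_t^2/9$.

In cases 1 and 2, $\rho_f$ and $y_t$ have no field in common. They evolve independently, and the converse of section 3.1 applies to each. In case 3, all the couplings lie in one slice, and the converse applies directly.

In case 4, only $\Delta_1$ and $\Gamma_2$ are nonzero, so the vertex terms vanish. With $U=\mathcal F_2(\Delta_1)$ and $D=\mathcal F_2(\Gamma_2)$, eq. (3.9) and $G_u\ge G_d$ give
$$
\dot U\le U(9U+D-2G_d),\qquad \dot D\le D(9D+U-2G_d).
$$
Each right-hand side increases with the other variable. We may therefore compare with the system of equalities, after raising $D(0)$ to $y_t^2$ if necessary.

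That system preserves $U\le D$. The combination $W=D+U/9$ then obeys
$$
\dot W=W(9W-2G_d)-\tfrac89U(D-U)\le W(9W-2G_d).
$$
Since $W(0)<z_d$, it remains finite on $[0,T]$.

Cases 1–3 show that eqs. (4.2) and (4.3) are optimal for all nine lepton entries, all nine up-type entries, and the six down-type entries not involving $b_L$. For the remaining three, case 4 places the optimal coefficient between $\sqrt{z_d-y_t^2/9}$ and $\sqrt{z_d}$. These values differ by at most about 3% for $\Lambda\le10^{19}$ GeV. Being pole-free is an open condition, so each example survives when sufficiently small fermion masses and mixings are restored.

## 5 Conclusions

We have bounded the Yukawa matrices of the general NHDM under the assumption that there is no one-loop Landau pole below $\Lambda$. Each matrix of each doublet must satisfy the condition that it would satisfy alone. Combined with the sum rule for the couplings to weak bosons, this gives eqs. (4.1)–(4.3). Our assumption is stronger than the $4\pi$ criterion of ref. [2]. In return, the factor $\sqrt{N-1}$ disappears, and the coefficient falls by a further factor of between four and twelve for the scales in table 1.

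The results are statements about the one-loop equations, with thresholds neglected. Conditions on the scalar potential and flavor data can only reduce the allowed regions, and our optimality statements do not include them.

We have not determined the joint region for the up-type and down-type matrices. The example in section 2 shows that it can be larger than in the one-doublet model, so eq. (3.4) has no direct analogue for pairs of matrices.

## A Properties of $\mathcal F_p$

Let $P(\xi)=\prod_i(1-\xi\sigma_i)^p$ on $[0,1/\sigma_1]$, and $P=0$ beyond. Put $I=\int_0^\infty P\,d\xi$, so that $1/\mathcal F=(p+1)I$. Since $P$ vanishes at the endpoint,
$$
\omega_i=p(p+1)\mathcal F^2\int_0^{1/\sigma_1}\frac{\xi P}{1-\xi\sigma_i}\,d\xi . \tag{A.1}
$$
The endpoint singularity is at worst $(1-\xi\sigma_i)^{p-1}$, which is uniformly integrable. Thus $\mathcal F$ is continuously differentiable for $\sigma_1>0$. The ordering in eq. (3.6) is evident from eq. (A.1).

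A differentiable symmetric function of the eigenvalues of a Hermitian matrix is a differentiable function of that matrix, even at degeneracies. Its gradient is diagonal in the eigenbasis, with the partial derivatives as entries [15]. Applied to $Y^\dagger Y$, this justifies the expression for $\dot{\mathcal F}$ in section 3.2.

Now use
$$
P'=-pP\sum_i\frac{\sigma_i}{1-\xi\sigma_i},\qquad \frac1{1-\xi\sigma}=1+\frac{\xi\sigma}{1-\xi\sigma}.
$$
Integrating by parts in eq. (A.1) gives
$$
\begin{aligned}
\sum_i\omega_i\sigma_i&=(p+1)\mathcal F^2\int(-\xi P')=\mathcal F,\\
\sum_i\omega_i\sigma_i^2&=(p+1)\mathcal F^2\Big(1-pI\sum_i\sigma_i\Big)=(p+1)\mathcal F^2-p\mathcal F\sum_i\sigma_i,\\
\sum_i\omega_i&=(p+1)\mathcal F^2\int(3p\,\xi P-\xi^2P')=\frac{3p+2}{p+1}\,\frac{\int\xi P}{I^2}.
\end{aligned} \tag{A.2}
$$
The first two lines prove eq. (3.7).

To bound the third line we use a special case of Berwald's inequality [16], whose proof is short. The function $\phi=P^{1/(3p)}$ is a geometric mean of affine functions, so it is concave on $[0,1/\sigma_1]$. Let $L=(3p+1)I$. Since $\phi\ge1-\xi\sigma_1$, we have $L\ge1/\sigma_1$.

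Define $P_0=(1-\xi/L)^{3p}$ on $[0,L]$, and zero beyond, so that $\int P_0=I$. The concave function $\phi-(1-\xi/L)$ vanishes at $\xi=0$ and is non-positive at $1/\sigma_1$. Hence $P\ge P_0$ up to some point $\xi_0$, and $P\le P_0$ afterwards. It follows that $\int(\xi-\xi_0)(P-P_0)\le0$, that is,
$$
\int\xi P\le\int\xi P_0=\frac{3p+1}{3p+2}\,I^2 .
$$
Together with eq. (A.2), this completes the proof of eq. (3.6).

Finally, on the support of $P$ we have $P\le(1-\xi\sigma_1)^p$. The inequality between arithmetic and geometric means also gives $P\le(1-\xi\sum_i\sigma_i/3)^{3p}$. Integrating these two bounds proves eq. (3.8).

## B Estimates for the gauge factors

The inverse square of each gauge coupling is linear in $t$ and positive at $T$. For $t\le t'\le T$, this implies
$$
\frac{g^2(t)}{g^2(t')}\ge\frac{T-t'}{T-t},
$$
and the same holds for $g'$. We also use Chebyshev's integral inequality: the average of a product of two decreasing functions is at least the product of their averages.

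Let $\mathcal E_f=\exp(-2\int_t^{t'}G_f)$, which decreases with $t'$. Since $G_u-G_d=g'^2$,
$$
1\ge\frac{\mathcal E_u}{\mathcal E_d}=\left(\frac{g'^2(t)}{g'^2(t')}\right)^{1/b_Y}\ge\left(\frac{T-t'}{T-t}\right)^{1/b_Y}.
$$
The last function is decreasing, and its average over $[t,T]$ is $b_Y/(b_Y+1)\ge\frac78$. Chebyshev's inequality then gives eq. (3.2).

For finite $z_\Lambda$, the middle expression gives $z_u/z_d\le[g'^2(\Lambda)/g'^2(\mu_0)]^{1/7}$. Since $(10/7)^7>12$, the condition quoted in section 3.4 follows.

For bounds that hold for all $N$, let $G_f^{\rm ew}$ be the electroweak part of $G_f$ at $\mu_0$, and set $t=0$. The electroweak factor in $\mathcal E_f$ is at least $(1-t'/T)^{2G_f^{\rm ew}T}$. The strong factor for quarks equals $(1+14g_s^2t')^{-8/7}$. Applying Chebyshev's inequality once more,
$$
z_{u,d}\le\frac{2g_s^2}{9}\,\frac{1+2G^{\rm ew}_{u,d}\,T}{1-(1+14g_s^2T)^{-1/7}},\qquad z_e\le\frac{1+2G_e^{\rm ew}T}{5T}, \tag{B.1}
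$$
with all couplings evaluated at $\mu_0$.
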